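\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal G_{a,n}}
\newcommand{\HH}{\mathcal H_{a,n}}
\newcommand{\Sa}{\mathcal S_{a,n}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\osc}{osc}

\title[Sharp $L^2$ estimates up to the resonance threshold]
{Sharp $L^2$ estimates for wave equations with time-dependent speeds up to the resonance threshold}
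\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large-time order of the $L^2$ norm of solutions to $u_{tt}-[a(t)]^2\Delta u=0$ with zero initial displacement and initial velocity in $L^2\cap L^1$. Aslan and Chen did this for non-integrable speeds under a weighted Poincar\'e inequality and symbol estimates up to order three. We remove the Poincar\'e inequality and find the resulting rate, which can be larger than theirs. The lower bound needs no estimate on any derivative of the speed. The upper bound holds when $\Lambda a'/a^2$, where $\Lambda$ is the optical distance, is bounded and has asymptotic local oscillation less than $\pi$. The constant $\pi$ is optimal in every dimension, and we find the optimal loss exponent above it. We also characterize the data that attain the rate, and extend the known estimate for $a(t)=(1+t)^{-1}$ to all speeds with $\limsup ta'(t)/a(t)<-\frac{n}{n+1}$, again with an optimal constant.
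\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size of $\|u(t,\cdot)\|_{L^2}$, as $t\to+\infty$, for the Cauchy problem
\begin{align}\label{eq:problem}
\begin{cases}
u_{tt}-[a(t)]^2\Delta u=0,&x\in\mathbb R^n,\ t>0,\\
u(0,x)=0,\ \ u_t(0,x)=u_1(x),&x\in\mathbb R^n.
\end{cases}
\end{align}
Here $n\ge1$, $u_1\in L^2\cap L^1$, and the speed $a\in\mathcal C^1([0,+\infty))$ is positive. We write
\begin{align*}
\Lambda(t):=1+\int_0^ta(s)\dd s\quad\mbox{and}\quad P_{u_1}:=\int_{\mathbb R^n}u_1(x)\dd x.
\end{align*}
Except in Theorem~\ref{thm:endpoint}, the optical distance $\Lambda$ is assumed to be unbounded.

When $a$ is constant and $P_{u_1}\ne0$, the norm is of order $t^{1/2}$, $(\ln t)^{1/2}$ and $1$ for $n=1$, $n=2$ and $n\ge3$, respectively \cite{Ikehata,Chen-Ikehata}. Exact constants are given in \cite{Kumar-Majdoub}. For variable speeds, the effect of oscillations on the energy is analyzed in \cite{Hirosawa,Hirosawa-Wirth,GG-energy}. Ghisi and Gobbino \cite{GG-resonance} showed that a damping coefficient of size $1/t$ can resonate with a single frequency and thereby change the decay rate of the energy.

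Our starting point is the work of Aslan and Chen \cite{AC}. They introduced the rate
\begin{align*}
\G(t):=\left[\frac{t^2}{[\Lambda(t)]^{n}}+\frac1{a(t)}\int_0^t\frac{(1+s)^2[a(s)]^2}{[\Lambda(s)]^{n+1}}\dd s\right]^{\frac12}
\end{align*}
and the conditions
\begin{gather}
\int_0^Ta^2|\varphi|^2\dd s\lesssim[\Lambda(T)]^2\int_0^T|\varphi'|^2\dd s\quad\mbox{for}\ \ T>0,\ \varphi\in H^1_0(0,T),\tag{$\mathrm A_1$}\label{A1}\\
|a^{(k)}(t)|\lesssim a(t)\left(\frac{a(t)}{\Lambda(t)}\right)^k\quad\mbox{for}\ \ t\ge0,\ 1\le k\le m.\tag{$\mathrm A_{2,m}$}\label{A2m}
\end{gather}
Assuming both, they proved $\|u(t,\cdot)\|_{L^2}\lesssim\G(t)\|u_1\|_{L^2\cap L^1}$ if $m=2$, and a lower bound of the same order if $m=3$ and $P_{u_1}\ne0$ \cite[Theorems~2.1 and~2.2]{AC}. For the speed $(1+t)^{-1}$, which violates \eqref{A2m}, they obtained the rate $t(\ln t)^{-n/4}$ from an explicit formula \cite[Theorem~2.4]{AC}. We know of no later improvement of these results.

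Without \eqref{A1}, the function $\G$ is in general too small. To correct it, we put
\begin{align}\label{eq:Theta}
I_0(t):=t,\qquad I_{k+1}(t):=\int_0^t(t-s)[a(s)]^2I_k(s)\dd s,\qquad\Theta(t):=\sum_{k\ge0}\frac{I_k(t)}{[\Lambda(t)]^{2k}},
\end{align}
and define
\begin{align}\label{eq:rate}
\Sa(t):=\int_0^t\frac{[\Theta(s)]^2[a(s)]^2}{[\Lambda(s)]^{n+1}}\dd s,\qquad\HH(t):=\left(\frac{\Sa(t)}{a(t)}\right)^{\frac12}.
\end{align}
For the speeds considered here, finitely many terms of the series already give the order of $\HH$; see Remark~\ref{rem:finite}. The lower and upper estimates use the following assumptions, respectively.

\begin{assumption}
The speed satisfies
\begin{align}
a(s)\approx a(t)\quad\mbox{whenever}\quad\Lambda(t)\le\Lambda(s)\le2\Lambda(t).\tag{$\mathrm A_{2,0}$}\label{A20}
\end{align}
\end{assumption}

\begin{assumption}
The condition \eqref{A2m} holds with $m=1$, that is,
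\begin{align}
\mu(t):=\frac{\Lambda(t)a'(t)}{[a(t)]^2}\quad\mbox{is bounded on }[0,+\infty).\tag{$\mathrm A_{2,1}$}\label{A21}
\end{align}
\end{assumption}

The fast oscillations of $\mu$ are measured by
\begin{align*}
\omega(a):=\lim_{\eta\to0^+}\ \limsup_{t\to+\infty}\ \osc\bigl\{\mu(s):\ \Lambda(t)\le\Lambda(s)\le(1+\eta)\Lambda(t)\bigr\},
\end{align*}
where $\osc$ denotes the supremum minus the infimum. This number vanishes under \eqref{A2m} with $m=2$. Our main conclusion is that
\begin{align*}
\|u(t,\cdot)\|_{L^2}\approx\HH(t)\quad\mbox{if \eqref{A21} holds,}\ \ \omega(a)<\pi\ \ \mbox{and}\ \ P_{u_1}\ne0.
\end{align*}
The lower bound holds under \eqref{A20} alone, and the upper bound can fail when $\omega(a)=\pi$.

The pointwise multiplier bounds of \cite{AC} are not available under these assumptions, because individual frequencies may resonate. We keep the frequency zones and the micro-energy used there, but estimate the multiplier on average. The tools come mostly from one-dimensional spectral theory. We use Pr\"ufer variables as in \cite{KLS}. The extremal role of the mean value $\frac2\pi$ of $|\cos|$ is known from the study of embedded eigenvalues \cite{Atkinson-Everitt,Remling,Liu}, and coefficients defined through the phase of a solution appear in \cite{Liu,GG-resonance}. Lemma~\ref{lem:average} uses an elementary form of the multilinear expansions in \cite{Christ-Kiselev}. Lemma~\ref{lem:most} is in the spirit of the integral bounds for transfer matrices in \cite{Carmona,Last-Simon}.

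\medskip\noindent\textbf{Notation.} The relation $f\lesssim g$ means $f\le Cg$, and $f\approx g$ means $f\lesssim g\lesssim f$. Constants may depend on $n$, $a$ and fixed exponents, but never on time or frequency. Dependence on $u_1$ is shown by a subscript. The Fourier transform is unitary, and $|E|$ is the Lebesgue measure of $E\subset\mathbb R$.

\section{Main results}

\subsection{Sharp \texorpdfstring{$L^2$}{L2} estimates}
In all statements, $u$ is the solution to \eqref{eq:problem} with $u_1\in L^2\cap L^1$, and the estimates hold for all sufficiently large $t$.

\begin{theorem}[Upper estimate]\label{thm:upper}
Assume \eqref{A21}, and let $\delta\ge0$ satisfy $\delta>\frac{\omega(a)-\pi}{2\pi}$. Then
\begin{align*}
\|u(t,\cdot)\|_{L^2}\lesssim[\Lambda(t)]^\delta\,\HH(t)\|u_1\|_{L^2\cap L^1}.
\end{align*}
In particular, one may take $\delta=0$ when $\omega(a)<\pi$.
\end{theorem}

\begin{theorem}[Lower estimate]\label{thm:lower}
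Assume \eqref{A20}, and suppose that
\begin{align}\label{eq:data}
\mbox{either}\ \ P_{u_1}\ne0,\quad\mbox{or}\ \ u_1\ne0\ \mbox{and}\ \Sa\ \mbox{is bounded}.
\end{align}
Then $\|u(t,\cdot)\|_{L^2}\gtrsim_{u_1}\HH(t)\gtrsim\G(t)$, from a time which may depend on $u_1$.
\end{theorem}

\begin{theorem}[Sharp estimate]\label{thm:sharp}
Assume \eqref{A21} and $\omega(a)<\pi$. If \eqref{eq:data} holds, then
\begin{align*}
\|u(t,\cdot)\|_{L^2}\approx_{u_1}\HH(t).
\end{align*}
Otherwise $\|u(t,\cdot)\|_{L^2}=o(\HH(t))$. If the speed also satisfies \eqref{A1}, then $\HH(t)\approx\G(t)$.
\end{theorem}

The next result shows that the threshold and the loss exponent in Theorem~\ref{thm:upper} cannot be improved, and that $\HH$ cannot be replaced by $\G$.

\begin{theorem}[Optimality]\label{thm:optimal}
Let $n\ge1$.
\begin{enumerate}
\item[(i)] For every $\omega_0\ge\pi$ there is a smooth speed satisfying \eqref{A1}, \eqref{A21} and $\omega(a)=\omega_0$ such that
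\begin{align*}
\lim_{t\to+\infty}\frac{\|u(t,\cdot)\|_{L^2}}{[\Lambda(t)]^{\frac{\omega_0-\pi}{2\pi}}\,\HH(t)}=+\infty
\end{align*}
whenever $\widehat u_1$ does not vanish identically on the unit sphere. For $n\ge2$, this speed converges to a positive constant.
\item[(ii)] There is a smooth speed satisfying \eqref{A2m} for every $m$ such that
\begin{align*}
\limsup_{t\to+\infty}\frac{\|u(t,\cdot)\|_{L^2}}{\G(t)}=+\infty\quad\mbox{whenever}\ \ P_{u_1}\ne0.
\end{align*}
\end{enumerate}
\end{theorem}

For speeds near or below $(1+t)^{-1}$, a one-sided bound on $a'$ is enough.

\begin{theorem}[Sharp estimate near and beyond the endpoint]\label{thm:endpoint}
Let the speed, integrable or not, satisfy
\begin{align}\label{eq:one-sided}
\limsup_{t\to+\infty}\frac{ta'(t)}{a(t)}<-\frac n{n+1},
\end{align}
and put $B(t):=1+\int_0^ts[a(s)]^2\dd s$. Then
\begin{align}\label{eq:endpoint}
t[B(t)]^{-\frac n4}|P_{u_1}|\lesssim_{u_1}\|u(t,\cdot)\|_{L^2}\lesssim t[B(t)]^{-\frac n4}\|u_1\|_{L^2\cap L^1}.
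\end{align}
The statement becomes false if $-\frac n{n+1}$ is replaced by any larger number.
\end{theorem}

\subsection{The sharp rate \texorpdfstring{$\HH(t)$}{H(a,n,t)}}
We have $\widehat u(t,\xi)=K(t,|\xi|)\widehat u_1(\xi)$, where, for $z\in\mathbb C$,
\begin{align}\label{eq:K}
K_{tt}+z^2[a(t)]^2K=0,\qquad K(0,z)=0,\qquad K_t(0,z)=1.
\end{align}
Consequently,
\begin{align}\label{eq:plancherel}
\|u(t,\cdot)\|_{L^2}^2=\int_0^{+\infty}[K(t,r)]^2g(r)\dd r,\qquad g(r):=r^{n-1}\int_{\mathbb S^{n-1}}|\widehat u_1(r\zeta)|^2\dd\zeta,
\end{align}
and $g$ is continuous. Picard iteration gives $K(t,z)=\sum_k(-1)^kI_k(t)z^{2k}$. For $y\ge0$ we set
\begin{align*}
\Phi(t,y):=K(t,iy)=\sum_{k\ge0}I_k(t)y^{2k},\qquad\mbox{so that}\qquad\Theta(t)=\Phi\bigl(t,1/\Lambda(t)\bigr).
\end{align*}
Since $I_k,I_k'\ge0$, the function $\Phi$ is nondecreasing in both variables, and
\begin{align}\label{eq:majorant}
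|K(t,r)|\le\Phi(t,y),\qquad|K_t(t,r)|\le\Phi_t(t,y)\qquad\mbox{for}\ \ 0\le r\le y.
\end{align}

Fix $t>0$. As $I_k(t)\le(\max_{[0,t]}a)^{2k}t^{2k+1}/(2k+1)!$, the kernel is an entire function of $z^2$ of order at most $\frac12$. If $K(t,z)=0$, then $\int_0^t|K_t|^2\dd s=z^2\int_0^ta^2|K|^2\dd s$, so $z^2>0$. Let $r_k=r_k(t)$ be the positive zeros. Hadamard's factorization theorem yields
\begin{align}\label{eq:product}
K(t,z)=t\prod_k\left(1-\frac{z^2}{r_k^2}\right),\qquad\sum_k\frac1{r_k^2}=\frac{I_1(t)}t.
\end{align}
In particular,
\begin{align}\label{eq:Theta-bounds}
1+\frac{I_1(t)}{t[\Lambda(t)]^2}\le\frac{\Theta(t)}t\le\exp\left(\frac{I_1(t)}{t[\Lambda(t)]^2}\right).
\end{align}

The proofs use a dyadic form of the rate. For $j\ge1$, define $t_j$, $d_j$ and $E_j$ by
\begin{align*}
\Lambda(t_j)=2^j,\qquad d_j:=2^{-nj}a(t_j)[\Theta(t_j)]^2,\qquad E_j:=[2^{-j-1},2^{-j}].
\end{align*}
For $t\ge t_1$, the integer $J=J(t)$ is always the one with $t_J\le t<t_{J+1}$.

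\begin{lemma}\label{lem:rate}
Assume \eqref{A20}, and let $t\ge t_1$. Then
\begin{align}
\Phi_t(t,y)&\approx ya(t)\Phi(t,y)&&\mbox{if}\ \ y\Lambda(t)\ge1,\label{eq:riccati}\\
\Theta(s)\le\Phi\bigl(s,1/\Lambda(t)\bigr)&\lesssim\Theta(t)&&\mbox{if}\ \ \Lambda(t)\le\Lambda(s)\le4\Lambda(t).\label{eq:doubling}
\end{align}
Moreover,
\begin{align}\label{eq:dyadic}
\Sa(t)\approx\sum_{j=1}^Jd_j\qquad\mbox{and}\qquad\Theta(t)[\Lambda(t)]^{-\frac n2}+\G(t)\lesssim\HH(t).
\end{align}
\end{lemma}

\begin{proof}
For positive times, $v:=\Phi_t/\Phi$ is positive and solves $v'=y^2a^2-v^2$. Define $h\in(0,t)$ by $\Lambda(t-h)=\Lambda(t)-\frac1{4y}$, which is at least $\frac34\Lambda(t)$. Let $\alpha_-$ and $\alpha_+$ be the minimum and the maximum of $ya$ on $[t-h,t]$. By \eqref{A20}, $\alpha_\pm\approx ya(t)\approx h^{-1}$. Comparison with Riccati equations with constant coefficients gives
\begin{align*}
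\alpha_-\tanh(\alpha_-h)\le v(t)\le\alpha_+\coth(\alpha_+h),
\end{align*}
which is \eqref{eq:riccati}. Integrating $v\lesssim ya$ over $[t,s]$ with $y=1/\Lambda(t)$, we obtain \eqref{eq:doubling}.

By \eqref{eq:doubling}, $\Theta(t_{j+1})\lesssim\Theta(s)\lesssim\Theta(t_j)$ on $[t_j,t_{j+1}]$. Since $a\dd s=\mathrm d\Lambda$, it follows that
\begin{align*}
d_{j+1}\lesssim\Sa(t_{j+1})-\Sa(t_j)\lesssim d_j.
\end{align*}
Both $\Sa(t_1)$ and $d_1$ are positive constants, so summation proves the first part of \eqref{eq:dyadic}. The second part follows from $a(t)[\Theta(t)]^2[\Lambda(t)]^{-n}\lesssim d_J$ and from $1+s\lesssim s\le\Theta(s)$ for $s\ge t_1$.
\end{proof}

\begin{remark}\label{rem:finite}
Let $\Theta_m$ be the sum of the terms with $k\le m$ in \eqref{eq:Theta}. Then $0\le\Theta(s)-\Theta_m(s)\le4^{-m}\Phi(s,2/\Lambda(s))$. Under \eqref{A20}, this is at most $C4^{-m}\Theta(t_{j-1})$ on $[t_j,t_{j+1}]$ for $j\ge2$, by \eqref{eq:doubling}, and at most $C4^{-m}$ on $[0,t_2]$. Hence, for $t\ge t_1$, the integral in \eqref{eq:rate} with $\Theta-\Theta_m$ in place of $\Theta$ is at most $C16^{-m}\Sa(t)$, with $C$ independent of $m$. For a large fixed $m=m(a,n)$, replacing $\Theta$ by $\Theta_m$ therefore preserves the order of $\HH$.
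\end{remark}

\subsection{Interpretation of the speed assumptions}\label{sec:assumptions}
Since $\mu=\mathrm d\ln a/\mathrm d\ln\Lambda$, the condition \eqref{A21} implies \eqref{A20}. The latter places no restriction on how fast $a$ oscillates. The identity
\begin{align*}
\frac{\mathrm d\mu}{\mathrm d\ln\Lambda}=\mu-2\mu^2+\frac{\Lambda^2a''}{a^3}
\end{align*}
shows that \eqref{A2m} with $m=2$ makes $\mu$ a Lipschitz function of $\ln\Lambda$, so that $\omega(a)=0$.

It is proved in \cite[Section~2.3 and Lemma~4.1]{AC} that, under \eqref{A21}, the condition \eqref{A1} is equivalent to
\begin{align}\label{eq:criterion}
I_1(t)\lesssim t[\Lambda(t)]^2\quad\mbox{for}\ \ t>0,
\end{align}
and that \eqref{eq:criterion} holds for every speed comparable to a monotone function. By \eqref{eq:Theta-bounds}, the estimate \eqref{eq:criterion} says exactly that $\Theta(t)\approx t$. Together with \eqref{eq:dyadic}, this gives $\HH\approx\G$ under \eqref{A1} and \eqref{A21}. Thus Theorems~\ref{thm:upper} and~\ref{thm:sharp} contain \cite[Theorems~2.1 and~2.2]{AC}.

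The condition $\omega(a)<\pi$ is optimal as a threshold for the whole class. We do not claim that every individual speed with $\omega(a)\ge\pi$ produces a loss.

\section{The general upper estimate}

In this section we assume \eqref{A21} and use $\tau=\Lambda(t)\ge1$ as the time variable. Put $\widetilde\mu(\tau):=\mu(t)$ and $b(\tau):=\frac{\widetilde\mu(\tau)}{2\tau}$, so that $|b(\tau)|\lesssim\tau^{-1}$. For $r>0$, the complex micro-energy
\begin{align}\label{eq:w}
w(\tau,r):=[a(t)]^{-\frac12}K_t(t,r)+i[a(t)]^{\frac12}rK(t,r)
\end{align}
never vanishes and solves $w_\tau=irw-b\overline w$. Writing $w=R\e^{i\theta}$ with $R>0$, we find
\begin{align}\label{eq:prufer}
(\ln R)_\tau=-b\cos2\theta,\qquad\theta_\tau=r+b\sin2\theta,\qquad R(1,r)=[a(0)]^{-\frac12},\quad\theta(1,r)=0.
\end{align}

\subsection{Growth of a single frequency}

\begin{lemma}\label{lem:pointwise}
Let $\gamma>\frac{\omega(a)}{2\pi}$. If $\tau\ge\tau_0\ge1$ and $r\tau_0\ge\frac12$, then
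\begin{align*}
\left|\ln\frac{R(\tau,r)}{R(\tau_0,r)}\right|\le\gamma\ln\frac\tau{\tau_0}+C,
\end{align*}
where $C$ depends only on $a$ and $\gamma$.
\end{lemma}

\begin{proof}
Choose $\eta\in(0,1)$ and $N\ge2\pi/\eta$ such that the oscillation of $\widetilde\mu$ on $[\sigma,(1+\eta)\sigma]$ is at most $2\pi\gamma$ for all $\sigma\ge N$. Put $\sigma_k:=N\tau_0+k\pi/r$ for $k\ge0$. Then $\sigma_{k+1}\le(1+\eta)\sigma_k$, so there are constants $c_k$ with $|\widetilde\mu-c_k|\le\pi\gamma$ on $[\sigma_k,\sigma_{k+1}]$. On this interval,
\begin{align*}
\theta(\sigma,r)=\theta(\sigma_k,r)+r(\sigma-\sigma_k)+O\bigl((r\sigma_k)^{-1}\bigr),\qquad\frac{\sigma_k}\sigma=1+O\bigl((r\sigma_k)^{-1}\bigr).
\end{align*}
The first equation in \eqref{eq:prufer} therefore gives
\begin{align*}
\ln\frac{R(\sigma_{k+1},r)}{R(\sigma_k,r)}=-\frac1{2\sigma_k}\int_{\sigma_k}^{\sigma_{k+1}}\widetilde\mu(\sigma)\cos\bigl(2\theta(\sigma_k,r)+2r(\sigma-\sigma_k)\bigr)\dd\sigma+O\bigl((r\sigma_k)^{-2}\bigr).
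\end{align*}
The cosine has integral $0$, and its absolute value has integral $2/r$. Replacing $\widetilde\mu$ by $\widetilde\mu-c_k$, we bound the modulus of the right-hand side by
\begin{align*}
\frac{\pi\gamma}{r\sigma_k}+O\bigl((r\sigma_k)^{-2}\bigr)=\gamma\ln\frac{\sigma_{k+1}}{\sigma_k}+O\bigl((r\sigma_k)^{-2}\bigr).
\end{align*}
The errors are summable uniformly, because $r\sigma_k\ge(k+1)\pi$. The initial interval $[\tau_0,N\tau_0]$ and the last incomplete period contribute $O(1)$, because $|b(\sigma)|\lesssim\sigma^{-1}$.
\end{proof}

\subsection{Averaged propagation in the hyperbolic zone}
Integration in $r$ gains half a power of $\tau/\tau_0$ over Lemma~\ref{lem:pointwise}. This gain is the origin of the threshold $\pi$.

\begin{lemma}\label{lem:average}
Let $\delta$ be as in Theorem~\ref{thm:upper}. If $\tau\ge\tau_0\ge1$ and $E\subset[\frac1{2\tau_0},+\infty)$ is an interval with $|E|\le\tau_0^{-1}$, then
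\begin{align*}
\int_E[R(\tau,r)]^2\dd r\lesssim\frac1{\tau_0}\left(\frac\tau{\tau_0}\right)^{2\delta}\sup_{r\in E}\,[R(\tau_0,r)]^2.
\end{align*}
\end{lemma}

\begin{proof}
The function $Y:=\e^{-ir\tau}w$ satisfies $|Y|=R$ and $Y_\tau=-b\,\e^{-2ir\tau}\overline Y$. Let $1\le\sigma\le\sigma'\le2\sigma$. Iterating the corresponding integral equation from $\sigma$, we obtain
\begin{align*}
|Y(\sigma',r)-Y(\sigma,r)|\le R(\sigma,r)\sum_{k\ge1}|T_k(r)|,
\end{align*}
where
\begin{align*}
T_k(r):=\int_{\sigma<s_k<\dots<s_1<\sigma'}b(s_1)\cdots b(s_k)\,\e^{-2ir(s_1-s_2+\dots+(-1)^{k-1}s_k)}\dd s_1\cdots\mathrm ds_k.
\end{align*}
Minkowski's inequality in $(s_2,\dots,s_k)$ and Plancherel's theorem in $s_1$ yield
\begin{align*}
\|T_k\|_{L^2(\mathbb R)}\le\sqrt\pi\,\|b\|_{L^2(\sigma,2\sigma)}\frac{\|b\|_{L^1(\sigma,2\sigma)}^{k-1}}{(k-1)!}.
\end{align*}
Here $\|b\|_{L^2(\sigma,2\sigma)}\lesssim\sigma^{-1/2}$ and $\|b\|_{L^1(\sigma,2\sigma)}\lesssim1$. Hence
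\begin{align}\label{eq:increment}
\|Y(\sigma',\cdot)-Y(\sigma,\cdot)\|_{L^2(E)}\lesssim\sigma^{-\frac12}\sup_{r\in E}R(\sigma,r).
\end{align}
Choose $\gamma$ with $\frac{\omega(a)}{2\pi}<\gamma<\frac12+\delta$. We sum \eqref{eq:increment} with $\sigma=2^l\tau_0$ and $\sigma'=\min\{2\sigma,\tau\}$, and apply Lemma~\ref{lem:pointwise}. This gives
\begin{align*}
\|Y(\tau,\cdot)\|_{L^2(E)}\lesssim\Biggl(|E|^{\frac12}+\tau_0^{-\frac12}\sum_{1\le2^l\le\tau/\tau_0}2^{l(\gamma-\frac12)}\Biggr)\sup_{r\in E}R(\tau_0,r).
\end{align*}
Since $\delta\ge0$, the sum is at most $(\tau/\tau_0)^\delta\sum_{l\ge0}2^{l(\gamma-\frac12-\delta)}\lesssim(\tau/\tau_0)^\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
Let $t\ge t_1$ and $\tau=\Lambda(t)$. We split \eqref{eq:plancherel} into three zones. For $r\le2^{-J-1}$, the estimates \eqref{eq:majorant} and \eqref{eq:doubling} give $|K(t,r)|\le\Theta(t)\lesssim\Theta(t_J)$. Thus
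\begin{align}\label{eq:low}
a(t)\int_0^{2^{-J-1}}[K(t,r)]^2r^{n-1}\dd r\lesssim d_J.
\end{align}

Next let $1\le j\le J$. By \eqref{eq:majorant} and \eqref{eq:riccati} with $y=2^{-j}$,
\begin{align*}
\sup_{r\in E_j}\,[R(2^j,r)]^2\lesssim2^{-2j}a(t_j)[\Theta(t_j)]^2.
\end{align*}
Since $a(t)r^2[K(t,r)]^2\le[R(\tau,r)]^2$, Lemma~\ref{lem:average} with $\tau_0=2^j$ gives
\begin{align}\label{eq:middle}
a(t)\int_{E_j}[K(t,r)]^2r^{n-1}\dd r\lesssim2^{-j(n-3)}\int_{E_j}[R(\tau,r)]^2\dd r\lesssim\tau^{2\delta}d_j.
\end{align}

For $r\ge\frac12$ we need a pointwise bound on $g$. The Stein--Tomas restriction theorem \cite[Chapter~IX]{Stein} states that $\|\widehat f\|_{L^2(\mathbb S^{n-1})}\lesssim\|f\|_{L^p}$ for $p=\frac{2(n+1)}{n+3}$ and $n\ge2$. The same inequality is trivial for $n=1$. As $1\le p\le2$, rescaling gives
\begin{align*}
g(r)\lesssim r^{n-1-2n(1-\frac1p)}\|u_1\|_{L^p}^2\lesssim r^{\frac{n-1}{n+1}}\|u_1\|_{L^2\cap L^1}^2.
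\end{align*}
We apply Lemma~\ref{lem:average} with $\tau_0=1$ on each interval $[\frac k2,\frac{k+1}2]$, $k\ge1$, and obtain
\begin{align}\label{eq:high}
a(t)\int_{1/2}^{+\infty}[K(t,r)]^2g(r)\dd r\lesssim\tau^{2\delta}\|u_1\|_{L^2\cap L^1}^2\sum_{k\ge1}k^{-2+\frac{n-1}{n+1}}.
\end{align}
The series converges for every $n$. Adding the three contributions, we arrive at
\begin{align}\label{eq:upper-final}
a(t)\|u(t,\cdot)\|_{L^2}^2\lesssim\tau^{2\delta}\Biggl(\|u_1\|_{L^2\cap L^1}^2+\sum_{j=1}^Jd_j\sup_{|\xi|\le2^{-j}}|\widehat u_1(\xi)|^2\Biggr).
\end{align}
The theorem follows from $\|\widehat u_1\|_{L^\infty}\lesssim\|u_1\|_{L^1}$, $d_1>0$ and \eqref{eq:dyadic}.\qed

\section{The matching lower estimate}

Only \eqref{A20} is needed for the lower bound. We first show that $aK^2$ cannot decrease much in time, except on a small set of frequencies. We then compare $K$ with $\Phi$ at the times $t_j$.

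\subsection{Propagation outside a small set of frequencies}

\begin{lemma}\label{lem:most}
Assume \eqref{A20}. For every $\eta\in(0,1)$ there is $C_\eta>0$ with the following property. If $t\ge s\ge t_1$ and $y\Lambda(s)\ge1$, then
\begin{align}\label{eq:most}
a(s)[K(s,r)]^2\le C_\eta\,a(t)[K(t,r)]^2
\end{align}
for all $r\in(0,y)$ outside a set of measure at most $\eta y$.
\end{lemma}

\begin{proof}
Every solution of $\psi''+z^2a^2\psi=0$ satisfies
\begin{align}\label{eq:flux}
\bigl(\im(z\psi\overline{\psi'})\bigr)'=(\im z)\bigl(|\psi'|^2+|z|^2a^2|\psi|^2\bigr).
\end{align}
Now let $\psi$ be the solution with $\psi(t)=1$ and $\psi'(t)=iza(t)$, so that $\im(z\psi\overline{\psi'})=-|z|^2a(t)$ at time $t$. Consider the meromorphic functions
\begin{align*}
M_\sigma(z):=-\frac{K_t(\sigma,z)}{a(\sigma)zK(\sigma,z)}\ \ (\sigma=s,t),\qquad\widetilde M(z):=\frac{\psi'(s)}{a(s)z\psi(s)},\qquad f:=-\frac1{M_s+\widetilde M}.
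\end{align*}
We integrate \eqref{eq:flux} over $[0,\sigma]$ for $K$, and over $[s,t]$ for $\psi$. This shows that $M_s$, $M_t$ and $\widetilde M$, and hence $f$, map the upper half-plane into itself. For real $r$, apart from a discrete set, it also shows that $\im\widetilde M(r)=a(t)/(a(s)|\psi(s)|^2)$, while $M_\sigma(r)$ is real. The Wronskian of $K$ and $\psi$ is constant, so
\begin{align*}
f(r)=\frac{a(s)rK(s,r)\psi(s)}{K_t(t,r)-ira(t)K(t,r)}.
\end{align*}
Using $\im f(r)=|f(r)|^2\im\widetilde M(r)$, we obtain
\begin{align}\label{eq:ratio}
\frac{a(s)[K(s,r)]^2}{a(t)[K(t,r)]^2}=\bigl(1+[M_t(r)]^2\bigr)\im f(r).
\end{align}

By \eqref{eq:riccati}, $-iM_\sigma(iy)=\Phi_t(\sigma,y)/(ya(\sigma)\Phi(\sigma,y))\approx1$. Therefore $|M_t(iy)|\lesssim1$ and $|f(iy)|\le1/\im M_s(iy)\lesssim1$. We now use the standard proof of Kolmogorov's inequality. For $F\in\{M_t,f\}$, the function $\re\sqrt{-iF}$ is harmonic in the upper half-plane and at least $\sqrt{|F|/2}$. A positive harmonic function dominates the Poisson integral of its boundary values. Hence
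\begin{align*}
\frac1{2\pi y}\int_0^y|F(r)|^{\frac12}\dd r\le\frac1\pi\int_{\mathbb R}\frac{y|F(r)|^{\frac12}}{r^2+y^2}\dd r\le\sqrt2\,|F(iy)|^{\frac12}\lesssim1.
\end{align*}
By Chebyshev's inequality, $|M_t|+|f|\lesssim\eta^{-2}$ on $(0,y)$ outside a set of measure at most $\eta y$. The claim follows from \eqref{eq:ratio}.
\end{proof}

\subsection{The kernel at the entrance time}
Without \eqref{A1}, the function $K(t_j,\cdot)$ may have zeros in or below $E_j$. Their effect is controlled by an inequality of Cartan--Remez type.

\begin{lemma}\label{lem:entrance}
There is an absolute constant $\vartheta\in(0,1)$ such that, for $s,y>0$ and every measurable $E\subset[\frac y2,y]$ with $|E|\ge\frac y4$,
\begin{align*}
[\Phi(s,y)]^2\le\left(\frac1{|E|}\int_E[K(s,r)]^2\dd r\right)^{\vartheta}[\Phi(s,2y)]^{2(1-\vartheta)}.
\end{align*}
\end{lemma}

\begin{proof}
We claim that, with an absolute constant $C_0>0$,
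\begin{align}\label{eq:one-zero}
\frac1{|E|}\int_E\ln\frac{\rho^2+y^2}{|\rho^2-r^2|}\dd r\le C_0\ln\frac{\rho^2+4y^2}{\rho^2+y^2}\quad\mbox{for all}\ \ \rho>0.
\end{align}
By scaling we may take $y=1$. The integrand is nonnegative on $[\frac12,1]$, so the left-hand side is at most four times the integral over this interval. If $\rho\le2$, that integral is bounded because $|\rho^2-r^2|\ge\frac12|\rho-r|$, and the logarithm on the right is at least $\ln\frac85$. If $\rho>2$, the integrand is at most $2/(\rho^2-1)$, and the logarithm on the right is comparable to $\rho^{-2}$. This proves \eqref{eq:one-zero}.

Summing \eqref{eq:one-zero} over $\rho=r_k(s)$ and using \eqref{eq:product}, we get
\begin{align*}
\ln\Phi(s,y)-\frac1{|E|}\int_E\ln|K(s,r)|\dd r\le C_0\ln\frac{\Phi(s,2y)}{\Phi(s,y)}.
\end{align*}
Jensen's inequality gives the assertion with $\vartheta=1/(1+C_0)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:sharp}}

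\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The bound $\HH\gtrsim\G$ is part of \eqref{eq:dyadic}. Suppose first that $P_{u_1}\ne0$. Choose $j_0\ge1$ such that $g(r)\gtrsim|P_{u_1}|^2r^{n-1}$ for $r\le2^{-j_0}$, and let $t\ge t_{j_0+1}$. For $j_0<j\le J$ put
\begin{align*}
e_j:=a(t)\int_{E_j}[K(t,r)]^2r^{n-1}\dd r.
\end{align*}
Lemma~\ref{lem:most}, with $s=t_j$, $y=2^{-j}$ and $\eta=\frac14$, provides a set $E\subset E_j$ with $|E|\ge\frac y4$ on which \eqref{eq:most} holds. Hence
\begin{align*}
\frac{2^{-nj}a(t_j)}{|E|}\int_E[K(t_j,r)]^2\dd r\lesssim e_j.
\end{align*}
Moreover, $\Phi(t_j,y)=\Theta(t_j)$, and $\Phi(t_j,2y)\lesssim\Theta(t_{j-1})$ by \eqref{eq:doubling}. Lemma~\ref{lem:entrance} thus gives $d_j\lesssim e_j^\vartheta d_{j-1}^{1-\vartheta}$. The sum $d_1+\dots+d_{j_0}$ is a fixed multiple of $d_{j_0+1}$. By H\"older's inequality,
\begin{align*}
\sum_{j=1}^Jd_j\lesssim_{u_1}\sum_{j=j_0+1}^Jd_j\lesssim\Biggl(\sum_{j=j_0+1}^Je_j\Biggr)^{\vartheta}\Biggl(\sum_{j=1}^Jd_j\Biggr)^{1-\vartheta}.
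\end{align*}
We cancel the last factor and use \eqref{eq:dyadic} and \eqref{eq:plancherel} to conclude that
\begin{align*}
\Sa(t)\lesssim_{u_1}\sum_{j=j_0+1}^Je_j\lesssim|P_{u_1}|^{-2}a(t)\|u(t,\cdot)\|_{L^2}^2.
\end{align*}

Suppose now that $u_1\ne0$ and $\Sa$ is bounded. The zeros of $K(t_1,\cdot)$ are isolated, so $[K(t_1,r)]^2g(r)\ge c>0$ on some nondegenerate compact interval $E\subset(0,+\infty)$. Apply Lemma~\ref{lem:most} with $s=t_1$, $y=1+\max E$ and $\eta=|E|/(2y)$. For each $t\ge t_1$, the inequality \eqref{eq:most} holds on at least half of $E$. Hence $a(t)\|u(t,\cdot)\|_{L^2}^2\gtrsim_{u_1}1\gtrsim\Sa(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Under \eqref{eq:data}, we combine Theorem~\ref{thm:lower} with the case $\delta=0$ of Theorem~\ref{thm:upper}. If \eqref{eq:data} fails and $u_1\ne0$, then $\widehat u_1(0)=0$ and $\sum_jd_j=+\infty$. The suprema in \eqref{eq:upper-final} tend to zero as $j\to+\infty$, so the right-hand side with $\delta=0$ is $o(\Sa(t))$. The last assertion was proved in Section~\ref{sec:assumptions}.
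\end{proof}

\section{Optimality of the upper estimate}

\subsection{Proof of Theorem~\ref{thm:optimal}(i)}
We construct a speed in resonance with the frequency $r=1$. Let $\nu:=1$ if $n=1$ and $\nu:=0$ if $n\ge2$. Put $A(\tau):=\frac{\omega_0}2+(1+\ln\tau)^{-1/2}$, and let $\varphi$ solve
\begin{align*}
\varphi'=1+\frac{\widetilde\mu}{2\tau}\sin2\varphi,\quad\varphi(1)=0,\qquad\mbox{where}\quad\widetilde\mu:=\nu-\frac{A(\tau)\cos2\varphi}{\sqrt{\cos^22\varphi+\tau^{-1}}}.
\end{align*}
The right-hand side is smooth and bounded. Thus $\varphi$ is smooth on $[1,+\infty)$, and $\varphi'=1+O(\tau^{-1})$.

The function $c/\sqrt{c^2+\tau^{-1}}$ has $c$-derivative at most $\sqrt\tau$ and $\tau$-derivative $O(\tau^{-1})$. Since $\varphi(\tau+\frac\pi2)=\varphi(\tau)+\frac\pi2+O(\tau^{-1})$, we obtain
\begin{align*}
\widetilde\mu\bigl(\tau+\tfrac\pi2\bigr)-\nu=-\bigl(\widetilde\mu(\tau)-\nu\bigr)+O(\tau^{-\frac12}).
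\end{align*}
Hence $\int_1^{+\infty}(\widetilde\mu-\nu)\tau^{-1}\dd\tau$ converges, and
\begin{align*}
\widetilde a(\tau):=\exp\left(\int_1^\tau\frac{\widetilde\mu(\sigma)}\sigma\dd\sigma\right)
\end{align*}
is asymptotic to a positive multiple of $\tau^\nu$. The solution of $\Lambda'=\widetilde a(\Lambda)$, $\Lambda(0)=1$, is therefore global and unbounded. We take $a:=\Lambda'$, so that $\mu(t)=\widetilde\mu(\Lambda(t))$ and \eqref{A21} holds. We have $|\widetilde\mu-\nu|\le A\to\frac{\omega_0}2$, and $\cos2\varphi$ takes both values $\pm1$ on every distant interval of length $2\pi$. Thus $\omega(a)=\omega_0$. As $a\approx\Lambda^\nu$ is comparable to a monotone function, \eqref{A1} holds and $\Theta(t)\approx t$. We have $t\approx\ln\Lambda(t)$ if $n=1$, and $1+t\approx\Lambda(t)$ if $n\ge2$. In both cases, for large $t$,
\begin{align}\label{eq:S-log}
\Sa(t)\lesssim(\ln\Lambda(t))^3.
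\end{align}

By uniqueness in \eqref{eq:prufer}, $\theta(\tau,1)=\varphi(\tau)$. The amplitude $R_1(\tau):=R(\tau,1)$ then satisfies
\begin{align*}
(\ln R_1)'=\frac{A|\cos2\varphi|-\nu\cos2\varphi}{2\tau}+O(\tau^{-\frac32}).
\end{align*}
Up to $O(\tau^{-1})$, both $\cos2\varphi$ and $|\cos2\varphi|-\frac2\pi$ are $\tau$-derivatives of bounded functions. Integration by parts gives $\ln R_1(\tau)=\frac1\pi\int_1^\tau A(\sigma)\sigma^{-1}\dd\sigma+O(1)$, that is,
\begin{align}\label{eq:R1}
R_1(\tau)\approx\tau^{\frac{\omega_0}{2\pi}}\exp\left(\tfrac2\pi\sqrt{\ln\tau}\right).
\end{align}
In particular, $\int_1^\sigma R_1^2\le C_1\sigma[R_1(\sigma)]^2$ for $\sigma\ge1$, and the two sides are comparable for $\sigma\ge2$.

It remains to show that this growth persists on a frequency interval of length comparable to $\tau^{-1}$. Let $\tau=\Lambda(t)\ge2$ and $0<|h|\le c/\tau$, where $c$ is a small constant. By \eqref{eq:prufer} and Taylor's formula, $D(\sigma):=\theta(\sigma,1+h)-\varphi(\sigma)$ satisfies
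\begin{align*}
(R_1^2D)'=R_1^2\bigl(h+O(D^2/\sigma)\bigr),\qquad D(1)=0.
\end{align*}
As long as $\sigma\le\tau$ and $|D(\sigma)|\le2C_1|h|\sigma$, the error term is at most $|h|/2$ if $c$ is small. Integration then gives $|D(\sigma)|\le\frac32C_1|h|\sigma$. By continuity, these bounds hold on all of $[1,\tau]$. It follows that
\begin{align*}
\frac{D(\tau)}h\approx\tau\qquad\mbox{and}\qquad\left|\ln\frac{R(\tau,1+h)}{R_1(\tau)}\right|\le2\int_1^\tau|bD|\dd\sigma\lesssim1.
\end{align*}
Decreasing $c$, we also have $|D(\tau)|\le\frac\pi4$. Choose the sign of $h$ so that $D(\tau)$ moves $\varphi(\tau)$ away from a nearest multiple of $\pi$. Then $|\sin\theta(\tau,1+h)|\gtrsim1$ for $\frac c{2\tau}\le|h|\le\frac c\tau$. Since $\sqrt{a}\,rK=R\sin\theta$ and $g(1)>0$, the formulas \eqref{eq:plancherel} and \eqref{eq:R1} yield, for large $t$,
\begin{align*}
a(t)\|u(t,\cdot)\|_{L^2}^2\gtrsim_{u_1}\frac{[R_1(\tau)]^2}\tau\approx\tau^{\frac{\omega_0-\pi}\pi}\exp\left(\tfrac4\pi\sqrt{\ln\tau}\right).
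\end{align*}
Division by $\Sa(t)$ and \eqref{eq:S-log} complete the proof.\qed

\subsection{Proof of Theorem~\ref{thm:optimal}(ii)}
Let $\phi(\lambda):=-n\lambda\sin^2(L\ln\lambda)$ for $\lambda\ge1$, where $L$ is a large constant. Define $a:=\Lambda'$ through
\begin{align*}
\Lambda'=\e^{\phi(\lambda)},\qquad\lambda=1+\ln\Lambda,\qquad\Lambda(0)=1.
\end{align*}
Then $\Lambda^{-n}\lesssim a\le1$, so $\Lambda$ is global and unbounded. All derivatives of $\phi$ of positive order are bounded, and $\partial_t=(a/\Lambda)\partial_\lambda$. Hence \eqref{A2m} holds for every $m$. From $\mathrm dt=\mathrm d\Lambda/a$ we get $1+t\lesssim\Lambda^{n+1}$, and consequently
\begin{align*}
[\G(t)]^2\lesssim[\Lambda(t)]^{n+2}+[\Lambda(t)]^n\int_1^{\Lambda(t)}\tau^{n+1}\dd\tau\lesssim[\Lambda(t)]^{2n+2}.
\end{align*}

Consider the arbitrarily large times $t$ at which $\sin^2(L\ln\lambda)=1$. With $q:=\e^{-\pi/(2L)}$, we have $\phi(q^2\lambda)=-nq^2\lambda$, $\phi(q\lambda)=0$ and $\phi(\lambda)=-n\lambda$. In the formula
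\begin{align*}
I_1(t)=\int_{0<s_0<s_1<s_2<t}[a(s_1)]^2\dd s_0\dd s_1\dd s_2,
\end{align*}
restrict $1+\ln\Lambda(s_i)$, for $i=0,1,2$, to the unit intervals ending at $q^2\lambda$, $q\lambda$ and $\lambda$, respectively. The measures $\mathrm dt$ and $a^2\dd t$ equal $\e^{\lambda-1-\phi}\dd\lambda$ and $\e^{\lambda-1+\phi}\dd\lambda$, and $\phi$ is Lipschitz. Thus $I_1(t)\gtrsim[\Lambda(t)]^{(n+1)(1+q^2)+q}$. By \eqref{eq:dyadic},
\begin{align*}
[\HH(t)]^2\gtrsim[I_1(t)]^2[\Lambda(t)]^{-n-4}\gtrsim[\Lambda(t)]^{2(n+1)(1+q^2)+2q-n-4}.
\end{align*}
The exponent tends to $3n+2$ as $L\to+\infty$, so we can fix $L$ for which it exceeds $2n+2$. Theorem~\ref{thm:lower} gives the conclusion.\qed

\section{Speeds near and beyond the endpoint}

In logarithmic time, $K/t$ solves a damped equation. We estimate it by a modified energy, and obtain a counterpart of the diffusive bounds of Matsumura \cite{Matsumura}.

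\begin{lemma}\label{lem:endpoint}
Let $\kappa\in(0,1)$ and $t_*\ge1$. If $ta'(t)\le-\kappa a(t)$ for $t\ge t_*$, then
\begin{align*}
[K(t,r)]^2\lesssim t^2\left(\frac{1+r}{1+r\sqrt{B(t)}}\right)^{\frac\kappa{1-\kappa}}\quad\mbox{for}\ \ t\ge t_*\ \ \mbox{and}\ \ r>0.
\end{align*}
\end{lemma}

\begin{proof}
A dot stands for $t\partial_t$. The functions $v:=K/t$ and $q:=r^2t^2a^2$ satisfy
\begin{align*}
\ddot v+\dot v+qv=0,\qquad\dot q\le2(1-\kappa)q.
\end{align*}
Put $Z(t):=q(t_*)+2(1-\kappa)r^2(B(t)-B(t_*))$. Then $\dot Z=2(1-\kappa)q$, and hence $q\le Z\approx r^2B$. With $p:=1-\frac\kappa2$, we introduce
\begin{align*}
F:=\dot v^2+2pv\dot v+(p+q)v^2,
\end{align*}
which satisfies $p(1-p)v^2\le F\le(1+q^{-1/2})^2(\dot v^2+qv^2)$. A direct computation gives
\begin{align*}
\dot F=-\kappa\dot v^2+(\dot q-2pq)v^2\le-\kappa(\dot v^2+qv^2)\le-\frac{\kappa qF}{(1+\sqrt q)^2}\le-\frac\kappa{2(1-\kappa)}\frac{\dot Z\,F}{(1+\sqrt Z)^2}.
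\end{align*}
A primitive of $(1+\sqrt Z)^{-2}$ is $2\ln(1+\sqrt Z)+2(1+\sqrt Z)^{-1}$. Therefore
\begin{align*}
F(t)\lesssim F(t_*)\left(\frac{1+\sqrt{Z(t_*)}}{1+\sqrt{Z(t)}}\right)^{\frac\kappa{1-\kappa}}.
\end{align*}
Finally, the logarithmic derivative of $K_t^2+r^2a^2K^2$ is at most $2|a'|/a$. This energy is thus bounded on $[0,t_*]$ uniformly in $r$, and so is $K$. Hence $F(t_*)\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}]
By \eqref{eq:one-sided}, Lemma~\ref{lem:endpoint} applies with some $\kappa$ for which $N:=\frac\kappa{1-\kappa}>n$. Splitting \eqref{eq:plancherel} at $r=1$, we get
\begin{align*}
t^{-2}\|u(t,\cdot)\|_{L^2}^2\lesssim\|u_1\|_{L^1}^2\int_0^1\frac{r^{n-1}\dd r}{(1+r\sqrt{B})^N}+B^{-\frac N2}\|u_1\|_{L^2}^2\lesssim B^{-\frac n2}\|u_1\|_{L^2\cap L^1}^2.
\end{align*}

For the lower bound, induction in \eqref{eq:Theta} gives $I_k(t)\le t[B(t)]^k$. Thus $K(t,r)\ge\frac23t$ if $r\sqrt{B(t)}\le\frac12$. Choose $\rho\in(0,\frac12]$ such that $g(r)\gtrsim|P_{u_1}|^2r^{n-1}$ for $r\le\rho$. Since $B\ge1$, integration over $r\le\rho[B(t)]^{-1/2}$ completes the proof of \eqref{eq:endpoint}.

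To prove optimality, fix $\kappa\in(0,\frac n{n+1})$ and $u_1\ne0$. We construct $a(t)=(1+t)^{-\kappa}\chi(t)$, with $\chi$ smooth, positive and nonincreasing, and times $T_j\to+\infty$ such that
\begin{align}\label{eq:failure}
\Lambda(T_j)>j\qquad\mbox{and}\qquad\|u(T_j,\cdot)\|_{L^2}>jT_j[B(T_j)]^{-\frac n4}.
\end{align}
Start with $\chi=1$ and $T_0=0$. Suppose that the current $\chi$ is constant after $T_{j-1}$. The current speed then has $\omega(a)=0$, $\Lambda\approx t^{1-\kappa}$ and $B\approx t^{2(1-\kappa)}$. Take a nondegenerate compact interval $E\subset(0,+\infty)$ on which $g>0$. By Lemma~\ref{lem:pointwise}, $R(\tau,r)\gtrsim\tau^{-\gamma}$ on $E$ for every $\gamma>0$. As $\theta_\tau\to r$ uniformly, the mean of $\int_E\cos^2\theta\dd r$ over $\tau\in[T,2T]$ tends to $|E|/2$. Since $K_t^2=aR^2\cos^2\theta$, we get $\|u_t(s,\cdot)\|_{L^2}^2\gtrsim_{u_1}s^{-\kappa-2\gamma}$ along a sequence $s\to+\infty$. Because $\kappa<n(1-\kappa)$, there is $s>T_{j-1}$ with
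\begin{align*}
\Lambda(s)>j\qquad\mbox{and}\qquad\|u_t(s,\cdot)\|_{L^2}>j[B(s)]^{-\frac n4}.
\end{align*}
If the speed were zero after $s$, then $B$ would stay constant and $u(t,\cdot)/t\to u_t(s,\cdot)$ in $L^2$. Thus \eqref{eq:failure} would hold at some $T_j>s+1$. Instead, let $\chi$ decrease smoothly on $[s,s+\varepsilon]$ to the constant value $\varepsilon$. By continuous dependence of $K(T_j,r)$ on $a^2\in L^1(0,T_j)$ and Fatou's lemma, \eqref{eq:failure} still holds for small $\varepsilon>0$. Later steps do not change the speed on $[0,T_j]$. The resulting speed is non-integrable, satisfies $\limsup ta'/a\le-\kappa$, and violates the upper bound in \eqref{eq:endpoint}.
\end{proof}

\section{Examples}

Throughout this section $P_{u_1}\ne0$, the time $t$ is large, and constants may depend on $u_1$.

\subsection{Regularly varying speeds}
Suppose only that $ta'(t)/a(t)\to\alpha\in\mathbb R$. If $\alpha>-1$, l'H\^opital's rule gives $\Lambda\sim ta/(1+\alpha)$ and $B\approx t^2a^2$. Then $\mu\to\alpha/(1+\alpha)$, so $\omega(a)=0$, and $I_1\le tB\lesssim t\Lambda^2$, so $\Theta(t)\approx t$. If $\alpha\le-1$, then \eqref{eq:one-sided} holds. Theorems~\ref{thm:sharp} and~\ref{thm:endpoint} therefore cover every index:
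\begin{align}\label{eq:regular}
\|u(t,\cdot)\|_{L^2}^2\approx
\begin{cases}
\displaystyle\frac1{a(t)}\int_0^t[\Lambda(s)]^{1-n}\dd s&\text{if}\ \ \alpha>-1,\\[3mm]
t^2[B(t)]^{-\frac n2}&\text{if}\ \ \alpha\le-1.
\end{cases}
\end{align}
For $a(t)=(1+t)^{-1}[\ln(\e+t)]^\beta$, this reads
\begin{align*}
\|u(t,\cdot)\|_{L^2}\approx
\begin{cases}
t(\ln t)^{-\frac{n(2\beta+1)}4}&\text{if}\ \ \beta>-\frac12,\\
t(\ln\ln t)^{-\frac n4}&\text{if}\ \ \beta=-\frac12,\\
t&\text{if}\ \ \beta<-\frac12.
\end{cases}
\end{align*}
The case $\beta=0$ is the rate of \cite[Theorem~2.4]{AC}.

\subsection{Oscillating speeds}
Let
\begin{align*}
a(t)=(1+t)^\alpha\exp\left(\frac{\ell\sin t}{1+t}\right)\quad\mbox{with}\ \ \alpha>-1\ \ \mbox{and}\ \ \ell\ne0.
\end{align*}
The condition \eqref{A2m} fails for $m=2$. On the other hand, $\mu(t)=\frac{\alpha+\ell\cos t}{1+\alpha}+o(1)$, so $\omega(a)=\frac{2|\ell|}{1+\alpha}$. Since $a(t)\approx(1+t)^\alpha$, the first line of \eqref{eq:regular} remains true whenever $|\ell|<\frac\pi2(1+\alpha)$.

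Next let $a$ be any speed lying between two positive constants, such as $2+\sin t$ or $2+\sin(t^2)$. Then \eqref{A20} holds, and Theorem~\ref{thm:lower} gives the lower bounds $t^{1/2}$, $(\ln t)^{1/2}$ and $1$ for $n=1$, $n=2$ and $n\ge3$, respectively. Such oscillations can therefore never make the displacement of smaller order than that of a free wave, even along a sequence of times.

\subsection{Log-concave speeds}
Let $a$ be nondecreasing with $\ln a$ concave. Then $a(s)\le a(t)\exp\bigl(-(t-s)a'(t)/a(t)\bigr)$, and integration over $s\in[0,t]$ gives $0\le\mu\le1+a'/a^2$. The function $a'/a^2$ is nonincreasing and integrable, so it tends to zero. Hence \eqref{A21} holds and $\omega(a)\le1<\pi$. Monotonicity gives \eqref{A1}. Thus $\|u(t,\cdot)\|_{L^2}\approx\G(t)$ for every such $\mathcal C^1$ speed.

\end{document}
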